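\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relaxation for sub-Coulomb Riesz gases]{Relaxation to equilibrium for sub-Coulomb \\ Riesz gases with power-law attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the aggregation equation in dimension $d\ge2$ for a pair potential that combines Riesz repulsion of exponent $s$ with the attraction $|x|^a/a$, $2\le a\le4$.
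For $d-3\le s<d-2$ we prove that every solution with a bounded, compactly supported initial density converges to the minimiser of the interaction energy. No symmetry or smallness of the data is assumed.
The proof rests on a uniqueness theorem for steady states, which we establish for $d-4<s<d-2$.
Its main ingredient is a comparison between the hypergeometric expansions of two spherical potentials, which recovers the Euler--Lagrange inequality from the balance of forces.
In particular, the three-dimensional log gas in a harmonic trap relaxes to its explicit equilibrium density.
For $d-4<s<d-3$, a range that includes the planar ring states, we obtain a dichotomy: either the solution converges to the minimiser, or its energy settles no faster than $1/t$ and its characteristics do not converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Particles that repel at short distances and attract at long distances organise themselves into balls, shells and rings. Such patterns appear in models of swarming and of trapped charges, and they have been explored in many simulations \cite{FHK11,KSUB11,BCLR13a}. For power-law forces the state of lowest energy is now well understood in a large range of exponents, and it is often explicit \cite{CH17,CS23,FM25,Sh25}. Much less is known about whether the system ever reaches that state.

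The model is as follows. Let $d\ge2$ and
\begin{equation}\label{W}
W(x):=g(x)+\frac{|x|^a}{a},\qquad
g(x):=\begin{cases}\frac1s|x|^{-s},&s\ne0,\\ -\log|x|,&s=0.\end{cases}
\end{equation}
In the literature on aggregation the repulsive exponent is usually written $b=-s$. Except when discussing earlier work, we assume
\begin{equation}\label{range}
2\le a\le4,\qquad d-4<s<d-2 .
\end{equation}
In the plane this covers every exponent $0<b<2$. A probability measure $\mu$ has potential and energy
\[
\Phi_\mu:=W*\mu,\qquad E[\mu]:=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y).
\]
The overdamped mean-field motion of the gas is governed by the \emph{aggregation equation}
\begin{equation}\label{PDE}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla\Phi_{\rho_t}).
\end{equation}
It conserves the barycentre, which we place at the origin.

We use two known facts \cite{CCP15,Lo19,CS23}; they are collected in \cite[Section~1 and Proposition~2.1]{Sh25}.
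\begin{itemize}
\item[(F1)] If $\mu\neq\nu$ are compactly supported probability measures of finite energy with the same barycentre, then
\[
Q(\mu-\nu):=\iint W(x-y)\,d(\mu-\nu)(x)\,d(\mu-\nu)(y)>0 .
\]
\item[(F2)] The energy has exactly one minimiser $\mu_\infty$ with barycentre $0$, and its support is compact. It is the only compactly supported probability measure with barycentre $0$ that satisfies, for some constant $c$, the Euler--Lagrange conditions
\begin{equation}\label{EL}
\Phi_\mu=c\quad \mu\text{-a.e.},\qquad \Phi_\mu\ge c\quad\text{a.e. in }\R^d.
\end{equation}
\end{itemize}
A measure at rest under \eqref{PDE} need only satisfy $\nabla\Phi_\mu=0$ on its support, which is far weaker than \eqref{EL}. This leads to the question:
\smallskip
\begin{center}
\textit{Does the flow \eqref{PDE} carry an arbitrary initial density to $\mu_\infty$?}
\end{center}
\smallskip

It helps to look first at the Coulomb exponent $s=d-2$ with $a=2$. There $\Delta\Phi_\rho=d-c_d\rho$, where $c_d$ is the area of the unit sphere. Along each characteristic the density therefore obeys the logistic equation
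\[
\frac{d\rho}{dt}=\rho\,(d-c_d\rho),
\]
and it tends to a constant. This is the starting point of the convergence results in \cite{BLL12}; see also \cite{FHK11,ST21}. For $d-2<s<d$ and $a=2$, convergence was proved in \cite{CV11} through an obstacle problem, and sharp rates on the line were found in \cite{CHSV15}.

Below the Coulomb exponent the equation does not close along characteristics, and potentials no longer obey the maximum principle. Moreover, spheres give steady states that need not be minimisers. The stability of spheres and the evolution of radial solutions were analysed in \cite{BCLR13a}, and explicit steady states were constructed in \cite{CH17}. Carrillo and Shu \cite{CS23} proved that local minimisers in the $\infty$-Wasserstein distance are radial, and that they are unique for a class of potentials including $a=2$. Recent convergence theorems for nonlocal gradient flows \cite{BV23,CCCF26,LR26,RSW26} concern discrepancies from a prescribed target, or kernels on closed manifolds. To our knowledge, neither convergence for general data nor uniqueness of steady densities was known for any pair $(a,s)$ in \eqref{range}.

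We use a series expansion from the work of Byun, Forrester, Majumdar and Schehr \cite{BFMS26}, who treat the equilibrium problem in reverse. They begin with a radial measure and expand its potential in hypergeometric series. It then remains to verify the inequality in \eqref{EL}. In our setting the measure is supplied by the dynamics and is not explicit. We show that the coefficients of the series nevertheless force that inequality. The results are the following.
\begin{itemize}
\item Theorem~\ref{Thm_steady} identifies $\mu_\infty$ as the only steady state at which the flow does not expand volume. For $s\ge d-3$, or for absolutely continuous states, this condition holds automatically. See Subsection~\ref{S21}.
\smallskip
\item Theorem~\ref{Thm_global} answers the question affirmatively for $d-3\le s<d-2$. See Subsection~\ref{S22}.
\smallskip
\item Theorem~\ref{Thm_ring} gives a partial answer for $d-4<s<d-3$. See Subsection~\ref{S23}.
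\end{itemize}

Three further ideas have earlier sources. Comparing a measure with its rotations by means of (F1) is due to \cite{CS23}, where it is applied to local minimisers. The link between the sign of $\Delta\Phi_\mu$ and the dimension of the support appears in \cite{BCLR13b}. Entropy is used to control flows without diffusion in \cite{CV11,LR26}. The main difficulty here is that a limit of the flow is not known to minimise anything, even locally.

\section{Main results}

Put
\[
\sigma:=s+2\in(d-2,d),\qquad \alpha:=a-2\in[0,2].
\]
Let $\cP$ be the set of probability measures with barycentre $0$ and finite moment of order $a$. For $\mu\in\cP$ define
\[
A_\mu(x):=(d+\alpha)\int|x-y|^{\alpha}\,d\mu(y),\qquad
B_\mu(x):=(d-\sigma)\int\frac{d\mu(y)}{|x-y|^{\sigma}},
\]
and $\cI[\mu]:=\iint|x-y|^{-\sigma}\,d\mu(x)\,d\mu(y)$. Wherever $B_\mu(x)<\infty$, the integrals
\[
\nabla\Phi_\mu(x):=\int\nabla W(x-y)\,d\mu(y),\qquad H_\mu(x):=\int D^2W(x-y)\,d\mu(y)
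\]
converge absolutely, and the trace of $H_\mu(x)$ is
\[
\Delta\Phi_\mu(x):=A_\mu(x)-B_\mu(x).
\]

\subsection{Steady states}\label{S21}

\begin{defn}
A measure $\mu\in\cP$ is \textit{steady} if $\cI[\mu]<\infty$ and $\nabla\Phi_\mu=0$ holds $\mu$-a.e. It is \textit{non-expanding} if in addition $\Delta\Phi_\mu\ge0$ holds $\mu$-a.e.
\end{defn}

The name reflects the fact that $-\Delta\Phi_\mu$ is the divergence of the velocity in \eqref{PDE}. By the Hardy--Littlewood--Sobolev inequality, $\cI$ is finite for every probability density in $L^2$.

\begin{thm}[\textbf{Uniqueness of steady states}]\label{Thm_steady}
Assume \eqref{range} and let $\mu$ be steady. Then $\mu=\mu_\infty$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $\mu$ is non-expanding;
\item[\textup{(ii)}] $s\ge d-3$;
\item[\textup{(iii)}] $\mu$ is absolutely continuous.
\end{itemize}
\end{thm}

\begin{rem}[Sharpness of the exponent $d-3$]\label{Rem_sphere}
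For $s<d-3$, the uniform measure on a sphere of suitable radius is steady. By \cite{FM25} it is the minimiser exactly when
\[
s\le s_*(a):=d-3-\frac{d-1}{d+a-3}.
\]
So the threshold in (ii) cannot be lowered. For $d-4<s\le s_*(a)$, part (iii) shows that there is no absolutely continuous steady state.
\end{rem}

\subsection{Global convergence}\label{S22}

Let $\rho_0$ be a bounded, compactly supported probability density with barycentre $0$. By a \emph{solution} of \eqref{PDE} we mean a family $\rho_t=(X_t)_\#\rho_0$, where
\[
\partial_tX_t=-\nabla\Phi_{\rho_t}(X_t),\qquad X_0=\mathrm{id},
\]
whose densities and supports are bounded on bounded time intervals. Lemma~\ref{Lem_flow} shows that there is a unique solution, defined for all $t\ge0$, and that its energy is nonincreasing.

\begin{thm}[\textbf{Global attraction of the minimiser}]\label{Thm_global}
Let $d\ge2$, $2\le a\le4$ and $d-3\le s<d-2$. For every $\rho_0$ as above,
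\begin{equation}\label{conv}
\lim_{t\to\infty}E[\rho_t]=E[\mu_\infty],\qquad \lim_{t\to\infty}\rho_t=\mu_\infty,
\end{equation}
where the second limit is in the Wasserstein distance of order $a$.
\end{thm}

For $a=2$ the attractive force is $-x$, so \eqref{PDE} describes a Riesz gas in a harmonic trap. The minimiser is then known explicitly \cite{CH17,CS23,FM25}, and we obtain the following.

\begin{cor}[\textbf{Riesz gas in a harmonic trap}]
Let $a=2$ and $d-3\le s<d-2$. Every solution converges to the probability density proportional to
\[
(R^2-|x|^2)_+^{\frac{s-d}{2}+1},\qquad R^{s+2}=\frac{\Gamma(\frac{d-s}{2})\,\Gamma(2+\frac s2)}{\Gamma(\frac d2+1)} .
\]
\end{cor}

\begin{rem}[The log gas in three dimensions]
For $d=3$ and $s=0$ the limit is proportional to $(R^2-|x|^2)_+^{-1/2}$, the equilibrium density of \cite{CSW22}. It is unbounded, so the densities $\rho_t$ cannot remain uniformly bounded.
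\end{rem}

\subsection{The range $d-4<s<d-3$}\label{S23}

In this range steady states may charge hypersurfaces. Write $E_*:=\lim_{t\to\infty}E[\rho_t]$.

\begin{thm}[\textbf{A dichotomy}]\label{Thm_ring}
Let $d\ge2$, $2\le a\le4$ and $d-4<s<d-3$. Then \eqref{conv} holds as soon as one of the following conditions is met:
\begin{itemize}
\item[\textup{(i)}] $\liminf_{t\to\infty}t\,(E[\rho_t]-E_*)=0$;
\item[\textup{(ii)}] $X_t(\xi)$ converges as $t\to\infty$ for $\rho_0$-a.e.\ $\xi$.
\end{itemize}
\end{thm}

For example, take $d=2$, $a=4$ and $\frac43\le b<2$. If the particles come to rest, then the limit is the uniform ring, whatever the initial density.

\begin{rem}[What is not proved]
We do not know whether the extra hypothesis in Theorem~\ref{Thm_ring} can be removed. One would have to exclude a perpetual slow exchange of particles between expanding and contracting parts of a steady state. Our arguments also give no rate of convergence in Theorem~\ref{Thm_global}.
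\end{rem}

\section{Proof of Theorem~\ref{Thm_steady}}

The proof has three stages.
\begin{itemize}
\item In Lemma~\ref{Lem_rank} we show that the Hessian of a steady state has rank at most one almost everywhere, and that it vanishes in cases (ii) and (iii). This reduces everything to case (i).
\smallskip
\item In Lemma~\ref{Lem_radial} we show that a non-expanding state is radial.
\smallskip
\item In Proposition~\ref{Prop_ratio} we compare the series expansions of $A_\mu$ and $B_\mu$. The inequality in \eqref{EL} is then deduced in Subsection~\ref{S33}.
\end{itemize}
We drop the subscript $\mu$ when no confusion can arise.

\subsection{Regularity and symmetry}

We begin with two pointwise estimates.

\begin{lem}\label{Lem_bound}
Let $\mu\in\cP$ with $\int|y|^a\,d\mu\le M$. There are $C,c>0$, depending only on $d,s,a,M$, such that
\begin{equation}\label{bound}
\Delta\Phi(x)-\frac{x}{|x|}\cdot\nabla\Phi(x)\le C-c|x|^{a-1}
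\end{equation}
whenever $x\neq0$ and $B(x)<\infty$.
\end{lem}

\begin{proof}
Considering separately $|y|\le|x|/2$ and $|y|>|x|/2$ gives
\[
\frac x{|x|}\cdot(x-y)|x-y|^{\alpha}\ge\Big(\frac{|x|}2\Big)^{a-1}-(4|y|)^{a-1}.
\]
For every $\varepsilon>0$ we have $|\nabla g(z)|=|z|^{1-\sigma}\le\varepsilon|z|^{-\sigma}+\varepsilon|z|+C_\varepsilon$. Finally, $A(x)\le C(1+|x|^{a-2})$. Integrate the first two bounds against $\mu$, with $z=x-y$, and take $\varepsilon\le d-\sigma$ small. The singular term is then absorbed by $-B(x)$.
\end{proof}

\begin{lem}\label{Lem_diff}
Let $\mu\in\cP$, $B(x)<\infty$ and $M>0$. Then
\[
\nabla\Phi(x+h)=\nabla\Phi(x)+H(x)h+o(|h|)
\]
as $h\to0$ through values with $B(x+h)\le M$.
\end{lem}

\begin{proof}
The attractive part of $\nabla\Phi$ is of class $C^1$. For the repulsive part we must estimate the $\mu$-integral of
\[
\mathcal R(y):=\nabla g(x+h-y)-\nabla g(x-y)-D^2g(x-y)h .
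\]
For $|x-y|\ge2|h|$ we have $|\mathcal R(y)|\le C|h|^2|x-y|^{-\sigma-1}$. Since $B(x)<\infty$, this region contributes $o(|h|)$ by dominated convergence.

For $|x-y|<2|h|$ and any $\varepsilon>0$,
\[
|\mathcal R(y)|\le C|h|\,|x-y|^{-\sigma}+\varepsilon|h|\,|x+h-y|^{-\sigma}+3\varepsilon^{-\sigma}|h|^{1-\sigma}.
\]
The last two terms bound $|x+h-y|^{1-\sigma}$, according as $|x+h-y|$ is below or above $\varepsilon|h|$. The integral of $|x-y|^{-\sigma}$ over this region tends to $0$, so the region has mass $o(|h|^\sigma)$. Its contribution is therefore at most $C\varepsilon M|h|+o(|h|)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{Lem_rank}
If $\mu$ is steady, then $\rank H\le1$ holds $\mu$-a.e. If moreover $s\ge d-3$ or $\mu$ is absolutely continuous, then $H=0$ holds $\mu$-a.e.
\end{lem}

\begin{proof}
The sets $Z_M:=\{x:B(x)\le M,\ \nabla\Phi(x)=0\}$, $M\in\mathbb N$, together carry the whole of $\mu$. Fix $M$ and $j\in\{1,2\}$. Fix also a countable dense family of $j$-dimensional subspaces of $\R^d$.

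Let $x\in Z_M$ with $\rank H(x)\ge j$. Some $P$ in the family meets $\ker H(x)$ trivially. Let $\Pi$ be the orthogonal projection onto $P^\perp$. Then there is an integer $n$ such that
\[
|v|\le n\big(|H(x)v|+|\Pi v|\big),\qquad v\in\R^d .
\]
By Lemma~\ref{Lem_diff} there is an integer $k$ such that $|H(x)(x'-x)|\le|x'-x|/(2n)$ for all $x'\in Z_M$ with $|x'-x|<1/k$. For those $x'$,
\[
|x'-x|\le2n\,|\Pi(x'-x)|.
\]

Sort the points $x$ according to $(P,n,k)$, and cut each class into pieces of diameter less than $1/k$. On each piece $\Pi$ has a Lipschitz inverse. Hence $Z_M\cap\{\rank H\ge j\}$ is covered by countably many compact sets of finite $\mathcal H^{d-j}$ measure.

A measure with $\cI[\mu]<\infty$ does not charge sets of finite $\mathcal H^\sigma$ measure \cite[Theorem~8.7]{Ma95}. These compact sets are therefore $\mu$-null whenever $d-j\le\sigma$. This always holds for $j=2$, and it holds for $j=1$ if $s\ge d-3$. They are also Lebesgue null, which settles the absolutely continuous case.
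\end{proof}

\begin{lem}\label{Lem_radial}
Let $\mu$ be non-expanding. Then $\mu$ is compactly supported and rotation invariant, and $\Phi\in C^1(\R^d)$. At every point of $\supp\mu$ we have $\nabla\Phi=0$ and $B\le A$.
\end{lem}

\begin{proof}
The left side of \eqref{bound} is nonnegative $\mu$-a.e., so the support is compact. Since $B$ is lower semicontinuous and $A$ is continuous, $B\le A$ on all of $\supp\mu$.

If $x^*$ is a point of $\supp\mu$ nearest to $x$, then
\begin{equation}\label{nearest}
|x^*-y|\le2|x-y|,\qquad y\in\supp\mu .
\end{equation}
Hence $B(x)\le2^\sigma B(x^*)$, and $B$ is bounded on $\R^d$. By Lemma~\ref{Lem_diff}, the field $\nabla\Phi$ is differentiable everywhere, with locally bounded derivative $H$. In particular it vanishes on $\supp\mu$. The bound on $B$ also makes $\Phi$ continuous, because $g(z)=o(|z|^{-\sigma})$ as $z\to0$. As the distributional gradient of $\Phi$ is the continuous field $\nabla\Phi$, we get $\Phi\in C^1$.

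By Lemma~\ref{Lem_rank}, at $\mu$-a.e.\ point the symmetric matrix $H$ has rank at most one and nonnegative trace. It is therefore positive semidefinite.

Let $J$ be an antisymmetric matrix and let $\mu_\theta$ be the image of $\mu$ under $e^{\theta J}$. All these measures have barycentre $0$, so by (F1) we may set $N(\theta):=Q(\mu-\mu_\theta)^{1/2}$. Rotation invariance of $W$ gives
\[
N(\theta)^2=2\int\big(\Phi(x)-\Phi(e^{\theta J}x)\big)\,d\mu(x).
\]
Since $\nabla\Phi=0$ on the support, the integrand is $O(\theta^2)$ uniformly. Dominated convergence yields
\[
\lim_{\theta\to0}\frac{N(\theta)^2}{\theta^2}=-\int H(x)Jx\cdot Jx\,d\mu(x)\le0 .
\]
Thus $N(\theta)=o(\theta)$. By (F1), $Q^{1/2}$ is a norm on the span of the differences $\mu_\theta-\mu_{\theta'}$, and it is invariant under rotations. Hence $N(\theta)\le nN(\theta/n)\to0$ as $n\to\infty$. So $\mu_\theta=\mu$ for all $\theta$ and $J$.
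\end{proof}

\subsection{Comparison of two hypergeometric expansions}

For $t\in\R$ and $0\le q<1$ put
\[
F_t(q):={}_2F_1\big(\tfrac t2,\tfrac{t-d}2+1;\tfrac d2;q^2\big)=\sum_{n\ge0}c_n(t)q^{2n},\qquad
c_n(t):=\frac{(\frac t2)_n(\frac{t-d}2+1)_n}{(\frac d2)_n\,n!},
\]
and
\[
G_t(q):=\int_0^1F_t(rq)\,r^{d-1}\,dr=\sum_{n\ge0}\frac{c_n(t)}{2n+d}\,q^{2n}.
\]
If $|x|\ne\varrho$, the mean of $|x-y|^{-t}$ over the sphere $|y|=\varrho$ equals
\begin{equation}\label{mean}
\max(|x|,\varrho)^{-t}\,F_t\Big(\frac{\min(|x|,\varrho)}{\max(|x|,\varrho)}\Big).
\end{equation}
This is the expansion on which \cite[Section~3]{BFMS26} is built. It holds for every real $t$. Indeed, the mean is symmetric in $|x|$ and $\varrho$, and its Taylor coefficients at $x=0$ follow by iterating
\begin{equation}\label{lap}
\Delta|z|^{2-t}=(t-2)(t-d)|z|^{-t}.
\end{equation}
For radial functions, a prime denotes the derivative in $r=|x|$.

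\begin{prop}\label{Prop_ratio}
Let $\mu$ be a compactly supported, rotation invariant probability measure without an atom at the origin. Then the function $r\mapsto B(r)/A(r)$ has no local maximum at any $r>0$ for which the sphere $|x|=r$ misses $\supp\mu$.
\end{prop}

\begin{proof}
A dilation of $\mu$ multiplies $A$ and $B$ by constants, so we may take $r=1$. By \eqref{lap}, $\Delta B(1)>0$. If $\alpha=0$, then $A$ is constant and we are done.

Let $\alpha>0$, and set
\[
t_0:=2-\alpha\in[0,2),\qquad t_1:=\sigma+2>d .
\]
By \eqref{lap} there are constants $C_0,C_1>0$ with
\[
\Delta A=C_0\,|\cdot|^{-t_0}*\mu,\qquad \Delta B=C_1\,|\cdot|^{-t_1}*\mu .
\]
The first identity holds in distributions on $\R^d$, and the second holds off $\supp\mu$. In particular,
\begin{equation}\label{Aprime}
A'(1)=\int_0^1\Delta A(r)\,r^{d-1}\,dr>0 .
\end{equation}

Suppose that $\phi:=B/A$ has a local maximum at $1$. At that point $B'=\phi A'>0$ and $0<\Delta B\le\phi\,\Delta A$, so that $B'/\Delta B\ge A'/\Delta A$. It therefore suffices to prove
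\begin{equation}\label{key}
\frac{B'(1)}{\Delta B(1)}<\frac{A'(1)}{\Delta A(1)} .
\end{equation}

Decompose $\mu$ into uniform measures on spheres. Label each sphere by $q\in(0,1)$, where its radius is $q$ (an inner sphere) or $1/q$ (an outer sphere). By \eqref{mean} and the divergence theorem, a sphere of unit mass makes the following contributions at $r=1$:
\[
\begin{array}{c|cccc}
 & \Delta A/C_0 & A'/C_0 & \Delta B/C_1 & B'/C_1\\ \hline
\text{outer} & q^{t_0}F_{t_0}(q) & q^{t_0}G_{t_0}(q) & q^{t_1}F_{t_1}(q) & q^{t_1}G_{t_1}(q)\\[2pt]
\text{inner} & F_{t_0}(q) & \ge G_{t_0}(q) & F_{t_1}(q) & <0
\end{array}
\]
Two entries need explanation. The last one holds because $x\cdot(x-y)>0$ for $|y|<|x|$. For the inner contribution to $A'$, note that for unit vectors $e,\omega$ and $0\le r\le1$,
\[
|e-rq\omega|^2-|re-q\omega|^2=(1-r^2)(1-q^2)\ge0 .
\]
So the mean of $|re-q\omega|^{-t_0}$ over $\omega$ is at least $F_{t_0}(rq)$, and \eqref{Aprime} gives the stated bound.

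Let $\nu$ be the distribution of the label $q$ under $\mu$, with weight $1$ on inner spheres and weight $q^{t_0}$ on outer spheres. Put
\[
m_j:=\int q^j\,d\nu(q)>0,\qquad u_n:=c_n(t_0)\,m_{2n},\qquad w_n:=c_n(t_1)\,m_{2n+t_1-t_0}.
\]
Since $t_1>d$, all $w_n$ are positive. Since $q^{t_1-t_0}\le1$, the table gives
\begin{align*}
\Delta A(1)&=C_0\sum_n u_n, & A'(1)&\ge C_0\sum_n\frac{u_n}{2n+d},\\
\Delta B(1)&\ge C_1\sum_n w_n, & B'(1)&\le C_1\sum_n\frac{w_n}{2n+d}.
\end{align*}
In particular $B'(1)/\Delta B(1)<1/d$.

If $t_0\le d-2$, the radial function $\Delta A$ is superharmonic and hence nonincreasing. Then \eqref{Aprime} gives $A'(1)/\Delta A(1)\ge1/d$, and \eqref{key} follows.

If $t_0>d-2$, all $u_n$ are positive. The ratio $c_n(t_1)/c_n(t_0)$ is strictly increasing in $n$, because $t_1>t_0$. The ratio $m_{2n+t_1-t_0}/m_{2n}$ is nondecreasing in $n$, because $j\mapsto\log m_j$ is convex. So $w_n/u_n$ is strictly increasing. Consequently
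\begin{align*}
&\sum_n\frac{u_n}{2n+d}\sum_kw_k-\sum_n\frac{w_n}{2n+d}\sum_ku_k\\
&\qquad=\sum_{n<k}\Big(\frac1{2n+d}-\frac1{2k+d}\Big)(u_nw_k-u_kw_n)>0,
\end{align*}
which again gives \eqref{key}.
\end{proof}

\subsection{The Euler--Lagrange inequality}\label{S33}

\begin{proof}[Proof of Theorem~\ref{Thm_steady}]
In cases (ii) and (iii), Lemma~\ref{Lem_rank} gives $\Delta\Phi=0$ $\mu$-a.e. So we may assume that $\mu$ is non-expanding, and Lemma~\ref{Lem_radial} applies. Since $\cI[\mu]<\infty$, there are no atoms.

Let $S:=\{|x|:x\in\supp\mu\}$, with minimum $r_-$ and maximum $r_+$. On $S$ we have $\Phi'=0$ and $\phi:=B/A\le1$. Off $S$,
\begin{equation}\label{ODE}
(r^{d-1}\Phi')'=r^{d-1}A\,(1-\phi).
\end{equation}
By \eqref{nearest} and dominated convergence, $\phi$ is continuous on the closure of each component of $[0,\infty)\setminus S$. We treat the three kinds of component in turn.

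\smallskip
\emph{Gaps.} Suppose that $(r_1,r_2)$ is a component with $r_1,r_2\in S$. Then $\phi\le1$ at both ends, so $\phi<1$ in between by Proposition~\ref{Prop_ratio}. By \eqref{ODE}, $r^{d-1}\Phi'$ is strictly increasing on $[r_1,r_2]$. This is impossible, since it vanishes at both ends. Hence $S=[r_-,r_+]$, and $\Phi$ equals a constant $c$ on $\supp\mu$.

\smallskip
\emph{The exterior.} For $r\ge r_+$, the distance from $x$ to each point of the support increases along rays. So $B$ decreases and $A$ does not, whence $\phi\le1$. By \eqref{ODE}, $\Phi'\ge0$, and thus $\Phi\ge c$.

\smallskip
\emph{The central hole.} Suppose that $r_->0$. Since $\phi(r_-)\le1$, Proposition~\ref{Prop_ratio} shows that $\{r\in(0,r_-):\phi(r)>1\}$ is empty or of the form $(0,r_0)$. By \eqref{ODE}, the function $r^{d-1}\Phi'$ is first nonincreasing and then nondecreasing on $[0,r_-]$. It vanishes at both ends, so $\Phi'\le0$ there, and $\Phi\ge c$.

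\smallskip
Thus $\mu$ satisfies \eqref{EL}, and $\mu=\mu_\infty$ by (F2).
\end{proof}

\section{Proofs of Theorems~\ref{Thm_global} and \ref{Thm_ring}}

In Subsection~\ref{S41} we obtain estimates on the flow and use them to produce steady limit points. The two theorems are then proved in Subsections~\ref{S42} and~\ref{S43}. Constants may now depend on $\rho_0$, but never on time. We write $\Phi_t:=\Phi_{\rho_t}$ and
\[
D(t):=\int|\nabla\Phi_t|^2\rho_t\,dx .
\]

\subsection{Estimates along the flow}\label{S41}

\begin{lem}\label{Lem_flow}
Assume \eqref{range}. There is a unique global solution, and
\begin{equation}\label{energy}
\frac d{dt}E[\rho_t]=-D(t),\qquad \int_0^\infty D(t)\,dt\le C,\qquad \int|x|^a\rho_t\,dx\le C .
\end{equation}
Moreover, for $0\le T<T'$ and every measurable $\psi:\R^d\to[0,1]$,
\begin{equation}\label{entropy}
\int_T^{T'}\!\!\int\psi(\xi)\,\Delta\Phi_t(X_t(\xi))\,\rho_0(\xi)\,d\xi\,dt\ge-C(1+T).
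\end{equation}
\end{lem}

\begin{proof}
Local well-posedness is standard (compare \cite{BLR11}), and we only recall the reason. Since $\sigma<d$, we have $D^2W\in L^1_{\rm loc}$. A density bounded by $M$ and supported in $\{|x|\le R\}$ therefore generates a $C^1$ velocity field, whose $C^1$ norm on that ball is at most $C(M,R)$. We also have
\[
|\nabla W(z)-\nabla W(z')|\le C|z-z'|\big(|z|^{-\sigma}+|z'|^{-\sigma}+|z|^\alpha+|z'|^\alpha\big).
\]
So if two maps $X,Y$ push $\rho_0$ to such densities, the two fields differ on the ball by at most $C(M,R)\|X-Y\|_\infty$. Picard iteration now gives a unique local solution. It continues as long as the density and the support remain bounded.

The maps $X_t$ are bi-Lipschitz on $\supp\rho_0$. We may thus differentiate
\[
E[\rho_t]=\frac12\iint W(X_t(\xi)-X_t(\eta))\,\rho_0(\xi)\rho_0(\eta)\,d\xi\,d\eta
\]
under the integral, which gives the identity in \eqref{energy}. Since $-s<2\le a$, we have $W(z)\ge|z|^a/(2a)-C$. Since the barycentre is $0$, Jensen's inequality gives
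\begin{equation}\label{Jensen}
|x|^a\le\int|x-y|^a\rho_t(y)\,dy .
\end{equation}
The two bounds in \eqref{energy} follow.

Put $\ell_t(\xi):=\log\rho_t(X_t(\xi))$. Liouville's formula gives
\begin{equation}\label{Liouville}
\partial_t\ell_t=\Delta\Phi_t(X_t).
\end{equation}
By Lemma~\ref{Lem_bound}, $\partial_t(\ell_t+|X_t|)\le C$ for a.e.\ $t$. (At almost every time with $X_t=0$, the derivative of $|X_t|$ vanishes and $\Delta\Phi_t(0)\le C$.) Hence
\begin{equation}\label{ell}
\ell_t\le C(1+t).
\end{equation}
Lemma~\ref{Lem_bound} also gives $\partial_t|X_t|\le C+B_{\rho_t}(X_t)\le C(1+\|\rho_t\|_\infty)$. Both the density and the support are thus bounded on bounded time intervals, and the solution is global.

Finally, $\rho\,(\log\rho)_-\le|x|^2\rho+Ce^{-|x|^2/2}$, so $\int(\ell_t)_-\,\rho_0\,d\xi\le C$ by \eqref{energy}. Integrate \eqref{Liouville} against $\psi\rho_0$ over $[T,T']$. Using this bound at time $T'$ and \eqref{ell} at time $T$, we obtain \eqref{entropy}.
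\end{proof}

\begin{lem}\label{Lem_limit}
Assume \eqref{range}. Let $J_n=[T_n,T_n']$ with $T_n\to\infty$ and $T_n'\ge2T_n$. There are times $t_n\in J_n$ such that every weak limit point $\mu$ of $(\rho_{t_n})$ is steady. If one of these limit points is $\mu_\infty$, then \eqref{conv} holds.
\end{lem}

\begin{proof}
Take $\psi=1$ in \eqref{entropy}. Since $\int A_{\rho_t}\rho_t\,dx\le C$, we get $\int_{J_n}\cI[\rho_t]\,dt\le C|J_n|$. Together with \eqref{energy}, this shows that $\cI[\rho_t]+|J_n|D(t)$ has bounded mean over $J_n$. We can therefore choose $t_n\in J_n$ with
\[
\cI[\rho_{t_n}]\le C,\qquad D(t_n)\to0 .
\]

The sequence $(\rho_{t_n})$ is tight by \eqref{energy}. Pass to a subsequence converging weakly to $\mu$. Then $\mu\in\cP$, and $\cI[\mu]<\infty$ by lower semicontinuity. The uniform bounds on $\cI$ and on the moments give
\begin{equation}\label{UI}
\iint f(x,y)\,\rho_{t_n}(x)\rho_{t_n}(y)\,dx\,dy\to\iint f\,d\mu\,d\mu
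\end{equation}
for every $f$ that is continuous off the diagonal and satisfies, uniformly, $f=o(|x-y|^{-\sigma})$ as $|x-y|\to0$ and $f=o(|x-y|^a)$ as $|x-y|\to\infty$, and is bounded in between.

Apply this to $f=\zeta(x)\cdot\nabla W(x-y)$, where $\zeta$ is a bounded continuous vector field. The left side of \eqref{UI} is then $O(D(t_n)^{1/2})$. So $\int\zeta\cdot\nabla\Phi_\mu\,d\mu=0$ for all $\zeta$, and $\mu$ is steady.

Now suppose that $\mu=\mu_\infty$. For $\nu=\rho_{t_n}$ and for $\nu=\mu_\infty$, symmetrisation gives
\[
2\int x\cdot\nabla\Phi_\nu\,d\nu=\iint\big(|x-y|^a-|x-y|^{-s}\big)\,d\nu\,d\nu .
\]
The left side tends to $0$ along $\rho_{t_n}$ and vanishes for $\mu_\infty$. By \eqref{UI}, the double integrals of $|x-y|^{-s}$ and of $g(x-y)$ converge. Hence so does that of $|x-y|^a$, and $E[\rho_{t_n}]\to E[\mu_\infty]$. By monotonicity, $E[\rho_t]\to E[\mu_\infty]$ as $t\to\infty$.

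Under the moment bound in \eqref{energy}, the repulsive and attractive parts of $E$ are both weakly lower semicontinuous. So every weak limit point of $(\rho_t)$ is a minimiser with barycentre $0$, and equals $\mu_\infty$ by (F2). Moreover, each of the two parts of the energy converges. In particular $|x-y|^a$ is uniformly integrable under $\rho_t\otimes\rho_t$. By \eqref{Jensen}, $|x|^a$ is uniformly integrable under $\rho_t$. This gives convergence in the Wasserstein distance of order $a$.
\end{proof}

\subsection{The case $s\ge d-3$}\label{S42}

\begin{proof}[Proof of Theorem~\ref{Thm_global}]
Apply Lemma~\ref{Lem_limit} with $J_n=[n,2n]$. It provides a steady limit point, which equals $\mu_\infty$ by Theorem~\ref{Thm_steady}(ii). The second assertion of the lemma gives \eqref{conv}.
\end{proof}

\subsection{The case $s<d-3$}\label{S43}

Here we must also show that the limit point is non-expanding. We do so by localising \eqref{entropy} on long time intervals during which the particles hardly move.

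\begin{proof}[Proof of Theorem~\ref{Thm_ring}]
We claim that there are $T_n\to\infty$ and $K_n\to\infty$ such that, with $J_n:=[T_n,K_nT_n]$,
\begin{equation}\label{frozen}
\delta_n(\xi):=\sup_{t\in J_n}|X_t(\xi)-X_{T_n}(\xi)|\to0\quad\text{in $\rho_0$-measure.}
\end{equation}
Under (ii), take $T_n=K_n=n$. Under (i), choose $T_n\to\infty$ with $\varepsilon_n:=T_n(E[\rho_{T_n}]-E_*)\to0$, and then $K_n\to\infty$ with $K_n\varepsilon_n\to0$. By the Cauchy--Schwarz inequality and \eqref{energy},
\[
\int\delta_n^2\,\rho_0\,d\xi\le|J_n|\int_{J_n}D(t)\,dt\le K_n\varepsilon_n\to0 .
\]
This proves the claim.

After passing to a subsequence, $\rho_{T_n}$ converges weakly to some $\mu$. By \eqref{frozen}, $\rho_{t_n}\to\mu$ for every choice of $t_n\in J_n$. Hence $\mu$ is steady, by Lemma~\ref{Lem_limit}.

Let $\chi:\R^d\to[0,1]$ be continuous. Apply \eqref{entropy} on $J_n$ with $\psi=\chi\circ X_{T_n}$, and divide by $|J_n|$. Since $K_n\to\infty$, there are $\tau_n\in J_n$ with
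\[
\liminf_{n\to\infty}\iint\chi(X_{T_n}(\xi))\,\Delta W\big(X_{\tau_n}(\xi)-X_{\tau_n}(\eta)\big)\,\rho_0(\xi)\rho_0(\eta)\,d\xi\,d\eta\ge0 .
\]
This remains true if $\Delta W$ is replaced by the larger function $\max(\Delta W,-M)$, which is continuous and grows at most like $|z|^{a-2}$.

By \eqref{frozen}, the law of $(X_{T_n}(\xi),X_{\tau_n}(\xi),X_{\tau_n}(\eta))$ converges to the law of $(x,x,y)$ under $\mu\otimes\mu$. The moment bound in \eqref{energy} lets us pass to the limit $n\to\infty$. Letting $M\to\infty$ afterwards, we obtain
\[
\int\chi\,\Delta\Phi_\mu\,d\mu\ge0 .
\]
Since $\chi$ is arbitrary and $\Delta\Phi_\mu\in L^1(\mu)$, the measure $\mu$ is non-expanding. Theorem~\ref{Thm_steady}(i) gives $\mu=\mu_\infty$, and Lemma~\ref{Lem_limit} gives \eqref{conv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLR13a} D.~Balagu\'e, J.~A. Carrillo, T.~Laurent and G.~Raoul, Nonlocal interactions by repulsive-attractive potentials: radial ins/stability, \emph{Phys. D} 260 (2013), 5--25.

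\bibitem{BCLR13b} D.~Balagu\'e, J.~A. Carrillo, T.~Laurent and G.~Raoul, Dimensionality of local minimizers of the interaction energy, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088.

\bibitem{BLL12} A.~L. Bertozzi, T.~Laurent and F.~L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1140005.

\bibitem{BLR11} A.~L. Bertozzi, T.~Laurent and J.~Rosado, $L^p$ theory for the multidimensional aggregation equation, \emph{Comm. Pure Appl. Math.} 64 (2011), 45--83.

\bibitem{BV23} S.~Boufad\`ene and F.-X. Vialard, On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy, arXiv:2312.00800.

\bibitem{BFMS26} S.-S. Byun, P.~J. Forrester, S.~N. Majumdar and G.~Schehr, Equilibrium measures for higher dimensional rotationally symmetric Riesz gases, arXiv:2602.03047.

\bibitem{CV11} L.~Caffarelli and J.~L. V\'azquez, Asymptotic behaviour of a porous medium equation with fractional diffusion, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 1393--1404.

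\bibitem{CCP15} J.~A. Ca\~nizo, J.~A. Carrillo and F.~S. Patacchini, Existence of compactly supported global minimisers for the interaction energy, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1197--1217.

\bibitem{CH17} J.~A. Carrillo and Y.~Huang, Explicit equilibrium solutions for the aggregation equation with power-law potentials, \emph{Kinet. Relat. Models} 10 (2017), 171--192.

\bibitem{CHSV15} J.~A. Carrillo, Y.~Huang, M.~C. Santos and J.~L. V\'azquez, Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure, \emph{J. Differential Equations} 258 (2015), 736--763.

\bibitem{CS23} J.~A. Carrillo and R.~Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive--attractive potentials, \emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No.~28.

\bibitem{CSW22} D.~Chafa\"{\i}, E.~B. Saff and R.~S. Womersley, On the solution of a Riesz equilibrium problem and integral identities for special functions, \emph{J. Math. Anal. Appl.} 515 (2022), 126367.

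\bibitem{CCCF26} L.~Chizat, M.~Colombo, R.~Colombo and X.~Fern\'andez-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.

\bibitem{FHK11} R.~C. Fetecau, Y.~Huang and T.~Kolokolnikov, Swarm dynamics and equilibria for a nonlocal aggregation model, \emph{Nonlinearity} 24 (2011), 2681--2716.

\bibitem{FM25} R.~L. Frank and R.~W. Matzke, Minimizers for an aggregation model with attractive--repulsive interaction, \emph{Arch. Ration. Mech. Anal.} 249 (2025).

\bibitem{KSUB11} T.~Kolokolnikov, H.~Sun, D.~Uminsky and A.~L. Bertozzi, Stability of ring patterns arising from two-dimensional particle interactions, \emph{Phys. Rev. E} 84 (2011), 015203.

\bibitem{LR26} Z.~Lin and P.~Rigollet, Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies, arXiv:2609.27008.

\bibitem{Lo19} O.~Lopes, Uniqueness and radial symmetry of minimizers for a nonlocal variational problem, \emph{Commun. Pure Appl. Anal.} 18 (2019), 2265--2282.

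\bibitem{Ma95} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{RSW26} M.~Rosenzweig, D.~Slep\v{c}ev and L.~Wang, Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels, arXiv:2608.01182.

\bibitem{Sh25} R.~Shu, A family of explicit minimizers for interaction energies, arXiv:2501.14666.

\bibitem{ST21} R.~Shu and E.~Tadmor, Newtonian repulsion and radial confinement: convergence toward steady state, \emph{Math. Models Methods Appl. Sci.} 31 (2021), 1297--1321.

\end{thebibliography}

\end{document}
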